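\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{ques}{Question}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{defi}[lemm]{Definition}
\newtheorem*{clai*}{Claim}

\def\PP{{\mathbb P}} \def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}}
\def\La{\Lambda} \def\eps{\varepsilon}
\def\cN{{\cal N}} \def\cU{{\cal U}} \def\cV{{\cal V}}
\def\cO{{\cal O}} \def\cL{{\cal L}} \def\cR{{\cal R}}
\def\supp{\operatorname{supp}} \def\dist{\operatorname{dist}}

\title{Star flows and multisingular hyperbolicity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector field is a star flow if no $C^1$-small perturbation of it has a non-hyperbolic periodic orbit or singularity. Bonatti and da Luz proved that multisingular hyperbolicity implies the star property, and that it holds on an open and dense set of star flows. Their proof rests on the analysis of star flows by Shi, Gan and Wen.

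We give a short proof which does not depend on that analysis. It starts from Liao's estimates and the classical closing and connecting lemmas. A saddle is treated as a periodic orbit having the saddle value among its exponents, and the argument turns on one fact: a limit of periodic measures has no vanishing averaged exponent. Genericity is used only once, to make the chain relation between two critical elements persistent.
\end{abstract}

\section{Introduction}

\subsection{Setting and history}

When a dynamical property survives all small perturbations, one expects a structure on the tangent bundle to account for it. The star property asks very little: the periodic orbits and singularities must remain hyperbolic, with no uniformity required. Gan and Wen \cite{GW} showed that, in the absence of singularities, it nevertheless forces the chain recurrent set to be hyperbolic.

The Lorenz attractor shows that singularities change the picture. The right structure was found in three stages.
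\begin{itemize}
\item Morales, Pacifico and Pujals \cite{MPP} introduced singular hyperbolicity in dimension $3$.
\item Shi, Gan and Wen \cite{SGW} proved that a chain recurrence class of a generic star flow is singular hyperbolic when its singularities all have the same stable dimension. This condition can fail robustly in dimension $5$ \cite{dL}.
\item Bonatti and da Luz \cite{BdL} introduced multisingular hyperbolicity, and proved that it characterizes an open and dense set of star flows in every dimension.
\end{itemize}
Later, Crovisier, da Luz, Yang and Zhang \cite{CdLYZ} reformulated the definition without blow-up. Bohorquez, da Luz and Jaque \cite{BdLJ} removed genericity in dimension $3$, and also for classes near which all critical elements of all nearby fields have the same periodic index.

The proofs in \cite{BdL,BdLJ} take their main lemmas from \cite{SGW}. That paper in turn calls on Liao's shadowing lemma, Liao's estimates on the size of invariant manifolds, Crovisier's approximation of classes by periodic orbits \cite{Cr} and, for classes without singularities, the theorem of \cite{GW}. None of these results is assumed here.

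\subsection{Discussion of the proof}

Let $\sigma$ be a saddle with Lyapunov exponents $\lambda_1\le\dots\le\lambda_s<0<\lambda_{s+1}\le\dots\le\lambda_d$. We attach to it the ordered list of $d-1$ numbers
\begin{equation}\label{e.chi}
\chi(\sigma)=(\lambda_1,\dots,\lambda_{s-1},\ \lambda_s+\lambda_{s+1},\ \lambda_{s+2},\dots,\lambda_d).
\end{equation}
For a periodic orbit $P$, let $\chi(P)$ be the ordered list of exponents of the linear Poincar\'e flow. By Liao's estimates, a limit of periodic measures of star flows has no zero in its list of averaged exponents. We use this in three ways.
\begin{enumerate}
\item Opening a homoclinic loop of $\sigma$ realizes $\chi(\sigma)$ as such a list. One explicit connected family of periodic orbits then gives all the information needed about $\sigma$.
\item Opening a cycle between $P$ and $Q$ realizes the whole segment from $\chi(P)$ to $\chi(Q)$. So the two lists have the same signs, whether $P$ and $Q$ are periodic or singular.
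\item A regular ergodic measure is a limit of periodic measures inside its own class, by one application of the contraction principle. So it has the same signs too.
\end{enumerate}
This controls every invariant measure on the class, before any splitting over the class is known. The index of the nearby periodic orbits, the domination and the uniform estimates then follow in a few lines. The earlier proofs go in the opposite order: they first need all periodic orbits near the class to have the same index \cite[Theorem 5.7]{SGW}.

Several ingredients are not new. The statements of Theorem~\ref{t.generic} and of Propositions~\ref{p.lorenz} and~\ref{p.measure} are essentially in \cite{SGW}, as is the idea of testing singularities on loops and cycles. The convexity in item 2 is modelled on \cite{ABCDW}. Lemma~\ref{l.linear} goes back to \cite{LGW}; see also \cite{CdLYZ}. Item 3 is Katok's closing argument \cite{K}, carried out in Liao's rescaled charts \cite{L2,GY} with weights as in \cite{G}. The definitions, Lemma~\ref{l.usc}, Proposition~\ref{p.robust} and the passage from measures to uniform estimates follow \cite{BdL}. Our contribution is the shorter route through these ideas, together with the non-generic Theorem~\ref{t.homogeneous}.

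\section{Presentation of the results}

Throughout, $M$ is a closed Riemannian manifold of dimension $d\ge2$, vector fields are $C^1$ and carry the $C^1$ topology, and $\phi^t$ denotes the flow. A \emph{critical element} is a singularity or a periodic orbit. A \emph{star flow} is a field having a neighborhood in which all critical elements are hyperbolic. Asking this only of periodic orbits would add a nowhere dense set of fields, and would not affect Theorem~\ref{t.main}.

\subsection{The extended linear Poincar\'e flow and the local cocycles}

Let $\PP M$ be the bundle of tangent lines, with the flow $\phi^t_\PP$ induced by $D\phi^t$. The \emph{lift} of a regular point $x$ is the line $\RR X(x)$. We write $\hat\gamma$ for the lift of a regular orbit $\gamma$, and $\hat\mu$ for the lift of a measure $\mu$ giving no mass to the singularities. For a line $L\subset T_xM$ put $\cN_L=T_xM/L$, with the quotient norm. The derivative $D\phi^t$ induces on $\cN$ the \emph{extended linear Poincar\'e flow} $\psi^t$ of \cite{LGW}.

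Let $\sigma$ be a hyperbolic singularity. Choose a smooth function $\xi$ equal to $1$ near $\sigma$, whose support contains no other singularity. For a unit vector $u\in T_xM$ and $L=\RR u$, set
$$\omega(L)=\xi(x)\langle\nabla_uX,u\rangle+d\xi(X(x))\log\|X(x)\|,\qquad
h^t_\sigma(L)=\exp\int_0^t\omega(\phi^r_\PP L)\,dr .$$
The second term of $\omega$ vanishes near the singularities. So $h_\sigma$ is a continuous cocycle on $\PP M$ and, for fixed $\xi$, it depends continuously on the vector field. Differentiating in $t$ shows that
\begin{itemize}
\item $h^t_\sigma(L)=\|D\phi^t|_L\|$ over $\sigma$, and $h^t_\sigma=1$ over the other singularities;
\item $h^t_\sigma(\RR X(x))=g(\phi^tx)/g(x)$ at regular points, where $g=\|X\|^{\xi}$.
\end{itemize}
Thus $h_\sigma$ is bounded, above and below, on orbit segments with both ends away from $\sigma$. It is the expansion along $L$ on segments with both ends near $\sigma$. These are the properties required of a local reparametrization cocycle in \cite{BdL}. They determine $h_\sigma$ up to a bounded factor, as one sees by cutting the remaining segments at an intermediate distance from $\sigma$. So nothing below depends on our choice.

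\subsection{The extended invariant set}

At a hyperbolic singularity $\sigma$, let $E_\lambda$ be the sum of the generalized eigenspaces of $DX(\sigma)$ for the eigenvalues of real part $\lambda$. A \emph{strong stable space} is a sum $\bigoplus_{\lambda<-\kappa}E_\lambda$, where $\kappa>0$ and $-\kappa$ is not an exponent. It is tangent to the \emph{strong stable manifold}, made of the points converging to $\sigma$ as $O(e^{-\kappa t})$. Strong unstable spaces are defined by reversing time.

Let $\La$ be a compact invariant set whose singularities are hyperbolic, and let $\sigma\in\La$. A strong stable or unstable space is \emph{escaping} if its manifold meets $\La$ only at $\sigma$. The \emph{center space} $E^c_{\sigma,\La}$ is the sum of the $E_\lambda$ contained in no escaping space. Put
$$B(X,\La)=\{\RR X(x):x\in\La\text{ regular}\}\ \cup\bigcup_{\sigma\in\La\text{ singular}}\PP E^c_{\sigma,\La}.$$
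This set increases with $\La$. By Lemma~\ref{l.usc} it is compact, and it coincides with the set $B(X,U)$ of \cite{BdL} when $\La$ is the maximal invariant set in $U$, and with the set $B(C)$ of \cite{BdL} when $\La$ is a chain recurrence class $C$.

\subsection{Multisingular hyperbolicity and star flows}

\begin{defi}
The set $\La$ is \emph{multisingular hyperbolic} if $\psi^t$ has a dominated splitting $\cN=E\oplus F$ over $B(X,\La)$ and there are sets $S_E,S_F$ of singularities of $\La$ such that, with
$$h_E=\prod_{\sigma\in S_E}h_\sigma,\qquad h_F=\prod_{\sigma\in S_F}h_\sigma,$$
the cocycle $h^t_E\psi^t$ uniformly contracts $E$ and $h^t_F\psi^t$ uniformly expands $F$.

The field $X$ is multisingular hyperbolic \emph{in a compact region} if its maximal invariant set there is so. It is \emph{multisingular hyperbolic} if all its chain recurrence classes are so.
\end{defi}

A factor $h_\sigma$ with $\sigma\notin\La$ is bounded on $B(X,\La)$, so it may be added or omitted freely. The following statement contains Theorems 3 and 4 of the first arXiv version of \cite{BdL}.

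\begin{theo}[Bonatti--da Luz]\label{t.main}
Multisingular hyperbolic vector fields are star flows. Conversely, there is an open and dense subset $\cO$ of the set of star flows such that, for every $X\in\cO$:
\begin{enumerate}
\item every chain recurrence class $C$ is multisingular hyperbolic, with
\begin{equation}\label{e.S}
\begin{aligned}
S_E&=\{\sigma\in C:\dim E^s_\sigma=\dim E\},\\
S_F&=\{\sigma\in C:\dim E^s_\sigma=\dim E+1\};
\end{aligned}
\end{equation}
\item the chain recurrent set is covered by finitely many pairwise disjoint filtrating regions in which $X$ is multisingular hyperbolic.
\end{enumerate}
\end{theo}

The \emph{index} of a periodic orbit or saddle $P$ is the number of negative entries of $\chi(P)$. For a saddle this is the periodic index of \cite{SGW}, which may differ from the stable dimension. A class is \emph{homogeneous} if it is a single singularity, or if all the critical elements it contains have the same index. Theorem~\ref{t.main} will follow from the next two results.

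\begin{theo}\label{t.homogeneous}
Every homogeneous chain recurrence class of a star flow is multisingular hyperbolic, with $S_E$ and $S_F$ given by \eqref{e.S}.
\end{theo}

\begin{theo}\label{t.generic}
For a residual set of star flows, all chain recurrence classes are homogeneous.
\end{theo}

We do not know whether genericity is needed. By Theorem~\ref{t.homogeneous}, a positive answer to the following question would settle Question~1 of \cite{BdL}.

\begin{ques}
Is every chain recurrence class of every star flow homogeneous?
\end{ques}

\section{Definitions and preliminaries}

\subsection{Chain recurrence}

We say \emph{class} for chain recurrence class. The set of accumulation points of sequences $x_n\in K_n$ is written $\limsup K_n$. The continuation for $Y$ of a hyperbolic critical element $P$ is written $P_Y$; its local stable, unstable and strong manifolds vary continuously with $Y$. We use the following standard facts \cite{Co}.
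\begin{itemize}
\item If $Y_n\to X$, $x_n\to x$, $y_n\to y$, and $x_n,y_n$ lie in a common class of $Y_n$, then $x,y$ lie in a common class of $X$.
\item A point whose $\alpha$- and $\omega$-limit sets lie in a class $C$ belongs to $C$.
\item A class strictly containing a hyperbolic critical element $P$ meets both $W^s(P)\setminus P$ and $W^u(P)\setminus P$.
\item There is a continuous function $\cL$ which decreases strictly along orbits outside the chain recurrent set $\cR$, is constant on each class, separates the classes, and has $\cL(\cR)$ nowhere dense. If $a,b\notin\cL(\cR)$, then $\cL^{-1}[a,b]$ is a \emph{filtrating region}, that is, the intersection of an attracting and a repelling region.
\end{itemize}

\subsection{Domination and Lyapunov exponents}\label{ss.exponents}

Write $m(A)=\|A^{-1}\|^{-1}$. An invariant splitting $\cN=E\oplus F$ over an invariant subset of $\PP M$ is \emph{dominated of index $i$}, with constants $\eta,T>0$, if $\dim E=i$ and at every point
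\begin{equation}\label{e.dom}
\|\psi^t|_E\|\le e^{-2\eta t}\,m(\psi^t|_F)\qquad\text{for all }t\ge T.
\end{equation}
Trivial bundles are allowed, and conditions on exponents that do not exist are then void. On each orbit there is at most one such splitting of a given index. It is automatically continuous, with angle bounded below. With fixed constants, it passes to limits of points and of vector fields. Over a compact set, domination and uniform contraction or expansion persist for nearby cocycles on nearby invariant sets. See \cite[Appendix B]{BDV}.

For a $\phi_\PP$-invariant probability $\nu$, let $\chi_j(\nu)$ be the $\nu$-integral of the $j$-th smallest Lyapunov exponent of $\psi^t$, counted with multiplicity. The list $\chi(\nu)=(\chi_1(\nu),\dots,\chi_{d-1}(\nu))$ is an \emph{affine} function of $\nu$. We need four standard remarks.
\begin{enumerate}
\item[(a)] If $\supp\nu$ has a dominated splitting of index $i$, the subadditive ergodic theorem gives
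$$\chi_i(\nu)=\inf_{t>0}\frac1t\int\log\|\psi^t|_E\|\,d\nu,\qquad
\chi_{i+1}(\nu)=\sup_{t>0}\frac1t\int\log m(\psi^t|_F)\,d\nu,$$
and both extrema are limits as $t\to\infty$.
\item[(b)] If $\nu$ is ergodic and lies over a singularity $\sigma$, the exponent $\int\log h^1_\sigma\,d\nu$ of the line $L$ is one of the $\lambda_k$. Deleting it once from $(\lambda_1,\dots,\lambda_d)$ gives $\chi(\nu)$.
\item[(c)] If an invariant probability $\mu$ on $M$ gives no mass to the singularities, then
$$\int\log h^t_\sigma\,d\hat\mu=0=\int\log\frac{\|X\circ\phi^t\|}{\|X\|}\,d\mu .$$
Indeed the integrands are bounded coboundaries, and their Birkhoff averages tend to $0$ along recurrence times.
\item[(d)] A continuous linear cocycle over a compact set is uniformly contracting if its largest exponent is negative for every ergodic measure \cite{Sc}.
\end{enumerate}

\subsection{Four classical theorems}

These are the only deep results that we quote.

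\begin{theo}[Liao \cite{L1}; see {\cite[Lemma 2.1]{SGW}}]\label{t.liao}
A star flow $X$ has an open neighborhood $\cU$ of star flows and constants $\eta,T>0$ with the following property. If $\gamma$ is a periodic orbit of $Y\in\cU$ of period $\pi\ge T$, its hyperbolic splitting $N^s\oplus N^u$ satisfies \eqref{e.dom}, and for every $x\in\gamma$
$$\prod_{k=0}^{[\pi/T]-1}\|\psi^T|_{N^s(\phi^{kT}x)}\|\le e^{-\eta\pi},\qquad
\prod_{k=0}^{[\pi/T]-1}m(\psi^T|_{N^u(\phi^{kT}x)})\ge e^{\eta\pi}.$$
\end{theo}

Let $\mu_\gamma$ be the invariant probability on $\gamma$. Taking logarithms and averaging over $x$ gives
\begin{equation}\label{e.liao}
\int\log\|\psi^T|_{N^s}\|\,d\hat\mu_\gamma\le-\eta T,\qquad
\int\log m(\psi^T|_{N^u})\,d\hat\mu_\gamma\ge\eta T.
\end{equation}
By subadditivity, \eqref{e.liao} also holds for the multiples of $T$. The orbits of period less than $T$ of fields near $X$ are continuations of finitely many hyperbolic orbits of $X$. So, after shrinking $\cU$ and $\eta$ and replacing $T$ by a multiple, \eqref{e.dom} and \eqref{e.liao} hold for \emph{all} periodic orbits of fields in $\cU$. From now on $\cU,\eta,T$ have this meaning.

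\begin{theo}[Ergodic closing lemma \cite{M,W1}]\label{t.ecl}
Let $\mu$ be an ergodic probability of a field $X$, not carried by a singularity. There are fields $Y_n\to X$ with periodic orbits $\gamma_n$ such that $\mu_{\gamma_n}\to\mu$.
\end{theo}

\begin{theo}[Connecting lemma for pseudo-orbits \cite{BC}; for flows see {\cite[Lemma 2.4]{SGW}}]\label{t.bc}
Let $x,y$ be regular points, possibly equal, in the same class of a star flow $X$. There are fields $Y_n\to X$ and times $t_n>0$ with $\phi^{t_n}_{Y_n}(x)=y$.
\end{theo}

\begin{theo}[Uniform connecting lemma \cite{H,WX,W2}]\label{t.hayashi}
Let $z$ be neither singular nor periodic for $Y$, and let $\cV$ be a neighborhood of $Y$. There are $\rho,\tau>1$, $\delta_0>0$ and a neighborhood $\cV'$ of $Y$ with the following property. Let $Y'\in\cV'$ and $0<\delta\le\delta_0$, and let $p,q$ lie outside the tube $\Delta=\bigcup_{0\le t\le\tau}\phi^t_{Y'}(B(z,\delta))$. Assume that the positive $Y'$-orbit of $p$ and the negative $Y'$-orbit of $q$ both meet $B(z,\delta/\rho)$. Then $q$ is on the positive orbit of $p$ for some $Z\in\cV$ equal to $Y'$ outside $\Delta$.
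\end{theo}

\subsection{Limits of periodic orbits}

The star property will act mostly through the next lemma.

\begin{lemm}\label{l.limit}
Let $Y_n\to Y\in\cU$, and let $\gamma_n$ be a periodic orbit of $Y_n$ of index $i$. Then $K=\limsup\hat\gamma_n$ has a dominated splitting of index $i$ with constants $\eta,T$. Moreover, every limit $\nu$ of the measures $\hat\mu_{\gamma_n}$ satisfies
$$\chi_i(\nu)\le-\eta,\qquad\chi_{i+1}(\nu)\ge\eta .$$
In particular $\chi(\nu)$ has no zero entry, and $i$ is the number of its negative entries.
\end{lemm}

\begin{proof}
Inequality \eqref{e.dom} passes to the limit and gives the splitting $E\oplus F$ over $K$. By uniqueness, the hyperbolic splitting at $L_n\in\hat\gamma_n$ tends to $E_L\oplus F_L$ whenever $L_n\to L$. Hence \eqref{e.liao} passes to the limit too, and (a) concludes.
\end{proof}

\section{Robustness of multisingular hyperbolicity}

In this section $\La$ is a compact invariant set of $X$ whose singularities are hyperbolic.

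\begin{lemm}\label{l.usc}
Let $Y_n\to X$, and let $\La_n$ be compact $Y_n$-invariant sets such that $\limsup\La_n\subset\La$. Then $\limsup B(Y_n,\La_n)\subset B(X,\La)$.
\end{lemm}

\begin{proof}
Only limits over a singularity $\sigma\in\La$ need an argument. Write $T_\sigma M=E^{ss}\oplus G$, where $E^{ss}$ is the largest escaping stable space, defined by a rate $\kappa$, and $G$ is its invariant complement. By symmetry in time, it suffices to show that every limit line $L$ over $\sigma$ lies in $G$.

Suppose first that $L=\lim\RR Y_n(x_n)$, with $x_n\in\La_n$ regular, and that $L\not\subset G$. Take an adapted norm and a small closed ball $V$ around $\sigma$ in a chart. For fields near $X$ and orbit segments in $V$, the cone $\{\|v_G\|\le\|v_{ss}\|\}$ is invariant in negative time, and on it $\|v_{ss}\|$ grows at least like $e^{\kappa|t|}$. The negative iterates of $L$ enter the interior of this cone. Replacing $x_n$ by a fixed negative iterate, we may thus assume that $Y_n(x_n)$ is in the cone.

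As $Y_n$ is bounded, the negative orbit of $x_n$ reaches $\partial V$, at a first point $y_n$, after a time tending to infinity. Let $y\in\La\cap\partial V$ be a limit of the $y_n$. Its positive orbit stays in $V$, with velocity in the cone. So $\|X(\phi^ty)\|=O(e^{-\kappa t})$, and $y$ lies in the strong stable manifold of $E^{ss}$. This is impossible, since $E^{ss}$ is escaping.

It follows that, for large $n$, the continuation of $E^{ss}$ is escaping for $\La_n$ whenever $\sigma_{Y_n}\in\La_n$. Otherwise an orbit of $\La_n$ in its manifold would provide points $x_n\to\sigma$ as above, with $L\subset E^{ss}$. So the center space of $\sigma_{Y_n}$ lies in the continuation of $G$, which settles the remaining limits.
\end{proof}

\begin{prop}\label{p.robust}
If $\La$ is multisingular hyperbolic, then so is every compact invariant set $\La'$ of a field $Y$ close to $X$ which lies in a small neighborhood of $\La$. One can keep $\dim E$ and take the continuations of $S_E$ and $S_F$.
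\end{prop}

\begin{proof}
By Lemma~\ref{l.usc}, $B(Y,\La')$ lies in a small neighborhood of the compact set $B(X,\La)$. The cocycles $\psi$, $h_E$ and $h_F$ depend continuously on the field. So domination, contraction and expansion persist.
\end{proof}

\section{Creating loops and cycles}

The goal here is to turn chain relations into actual orbits. A \emph{connection} from $P$ to $Q$ is a non-critical orbit in $W^u(P)\cap W^s(Q)$. It is a \emph{loop} if $P=Q$. A \emph{cycle} between $P\neq Q$ consists of one connection in each direction. We begin with an elementary perturbation.

\begin{lemm}\label{l.mend}
Let $b$ be a non-critical point of $Y$, let $a=\phi^r_Y(b)$ with $r>0$, and let $V$ be a neighborhood of an interior point $z$ of the arc from $b$ to $a$. For $(Y',p,q)$ near $(Y,b,a)$ there is a field $Z$, equal to $Y'$ outside $V$, with $\phi^r_Z(p)=q$. It depends continuously on $(Y',p,q)$, and $Z=Y$ at $(Y,b,a)$.
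\end{lemm}

\begin{proof}
Multiply a local frame at $z$ by a bump function of very small support, to get fields $V_1,\dots,V_d$. The vectors $\int_0^rD\phi_Y^{r-t}\,V_j(\phi_Y^tb)\,dt$ then form a basis of $T_aM$. They are the partial derivatives, at $u=0$, of the time-$r$ image of $b$ under the field $Y+\sum u_jV_j$. Apply the implicit function theorem, with parameters $(Y',p,q)$, to $Z=Y'+\sum u_jV_j$.
\end{proof}

In particular, a connection broken by a small perturbation can be \emph{mended} near any chosen point of it: take $p$ and $q$ in the continuations of the local invariant manifolds. The mended connection is close to the original one.

Next we put Theorem~\ref{t.hayashi} in the form that we need. The lemma also has a time-reversed version.

\begin{lemm}\label{l.land}
Let $Q$ be a hyperbolic critical element of $Y$. Let $W$ be its stable manifold or, if $Q$ is a singularity, a strong stable manifold, and let $a\in W\setminus Q$. Let $Y_n\to Y$, and let $K_n$ be sets such that $\limsup K_n$ misses the positive orbit of $a$. Assume that the positive $Y_n$-orbit of some $p_n\in K_n$ contains a point $a_n$, with $a_n\to a$. Then there are fields $Z_n\to Y$, equal to $Y_n$ on $K_n$, such that $p_n$ lies in the continuation of $W\setminus Q$ for large $n$.
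\end{lemm}

\begin{proof}
Given a neighborhood $\cV$ of $Y$, apply Theorem~\ref{t.hayashi} at $z=a$. Choose points $q_n\to\phi_Y^{\tau+1}(a)$ in the continuations of $W$ for $Y_n$, whose positive orbits stay close to that of the limit point. For $\delta$ small and $n$ large, the tube misses $K_n$, the positive orbit of $q_n$ and a neighborhood of $Q$. The positive orbit of $p_n$ and the negative orbit of $q_n$ both meet $B(a,\delta/\rho)$. We can therefore join $p_n$ to $q_n$ by a field in $\cV$. Now let $\cV$ shrink to $Y$.
\end{proof}

\begin{lemm}\label{l.connect}
Let $C$ be a class of a star flow $X$, and let $P,Q\subsetneq C$ be critical elements, possibly equal.
\begin{enumerate}
\item For every regular $x\in C$ there are fields $Y_n\to X$ with $x\in W^u(P_{Y_n})$.
\item Let $W$ be the stable manifold or a strong stable manifold of $Q$, and assume that $W$ meets $C\setminus Q$. Then fields arbitrarily close to $X$ have a connection from $P$ to $Q$ lying in the continuation of $W$.
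\end{enumerate}
\end{lemm}

\begin{proof}
For the first item we may assume $x\notin W^u(P)$. Pick $b\in C\cap W^u(P)\setminus P$. Theorem~\ref{t.bc} gives fields tending to $X$ for which $b$ is on the negative orbit of $x$. Apply the time-reversed Lemma~\ref{l.land} at $b$, with $K_n=\{x\}$.

For the second, pick $x\in C\cap W\setminus Q$ whose positive orbit misses $W^u_{loc}(P)$, and take $Y_n$ as in the first item. Apply Lemma~\ref{l.land} with $a_n=a=x$, with $K_n=W^u_{loc}(P_{Y_n})$, and with $p_n\in K_n$ on the negative orbit of $x$.
\end{proof}

\begin{lemm}\label{l.cycle}
Let $P\ne Q$ be critical elements of a star flow $X$. Assume that $P_Y$ and $Q_Y$ lie in a common class for every $Y$ near $X$. Then fields arbitrarily close to $X$ have a cycle between the continuations of $P$ and $Q$.
\end{lemm}

\begin{proof}
Lemma~\ref{l.connect} gives $Y$ near $X$ with a connection $\Gamma$ from $P$ to $Q$; we drop the subscripts of continuations. Fix $z\in\Gamma$. By hypothesis $z$ is in the class of $Q$ for $Y$. So the same lemma gives fields $Y_n\to Y$ for which $z\in W^u(Q)$.

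Mend $\Gamma$ inside closed balls $V_n$ around $z$. If their radii tend to $0$ slowly enough, we get fields $Y'_n\to Y$ with connections $\Gamma_n$ such that $\overline{\Gamma_n}\to\overline\Gamma$. The orbit going from $Q$ to $z$ is unchanged until it first meets $V_n$, at a point $z_n$. Thus $z_n\in W^u(Q)$ for $Y_n'$, and $z_n\to z\in W^u(P)$.

The negative orbit of $z_n$ therefore passes closer and closer to $P$. It must then leave a fixed small neighborhood of $P$ in order to reach $Q$. Along a subsequence, the points $a_n$ where it leaves tend to some $a\in W^s_{loc}(P)\setminus P$. The positive orbit of $a$ misses $\overline\Gamma\cup W^u_{loc}(Q)$, because $\Gamma\subset W^s(Q)$. Apply Lemma~\ref{l.land} at $a$, with $K_n=\overline{\Gamma_n}\cup W^u_{loc}(Q)$ and with $p_n\in W^u_{loc}(Q)$ on the negative orbit of $a_n$. This creates a connection from $Q$ to $P$ and keeps $\Gamma_n$.
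\end{proof}

\begin{rema}\label{r.linear}
A field with a loop or a cycle can be approximated by one which still has it and is linear, in a chart, near the singularities involved, with the same linear parts. Indeed, replace the field by its linear part in a tiny ball, using a cut-off function, and mend the connections. A loop lying in a strong stable manifold can be kept in it.
\end{rema}

\section{The exponents of a singularity: proof of Theorem~\ref{t.generic}}

\subsection{Passing near a linear saddle}

Let $\sigma$ be a saddle near which the field is linear, with matrix $A$ and exponents as in \eqref{e.chi}. For small non-zero vectors $a\in E^s$ and $b\in E^u$, the \emph{passage}
$$x(t)=e^{tA}a+e^{(t-\tau)A}b,\qquad 0\le t\le\tau,$$
is an orbit segment whose ends tend to $a$ and $b$ as $\tau\to\infty$. Its velocity is $u(t)+w(t)$, where
$$u(t)=e^{tA}Aa\in E^s,\qquad w(t)=e^{(t-\tau)A}Ab\in E^u.$$
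Call $(a,b)$ \emph{leading} if $a$ has a non-zero component in $E_{\lambda_s}$ and $b$ has one in $E_{\lambda_{s+1}}$. Leading pairs are dense.

\begin{lemm}\label{l.passage}
Let $(a,b)$ be leading, and let $\nu$ be a limit, as $\tau\to\infty$, of the normalized time measures on the lifted passages. Then $\nu$ gives positive mass to $\PP E_{\lambda_{s+1}}$, and $\chi(\nu)=\chi(\sigma)$.
\end{lemm}

\begin{proof}
Uniformly on $[0,\tau]$, we have
$$\log\|u(t)\|=\lambda_st+o(\tau),\qquad\log\|w(t)\|=\lambda_{s+1}(t-\tau)+o(\tau).$$
Define $p\in(0,1)$ by $p\lambda_s+(1-p)\lambda_{s+1}=0$. Outside a set of times of length $o(\tau)$, the point $x(t)$ is near $\sigma$, and the direction of the velocity is near $\PP E_{\lambda_s}$ for $t<p\tau$ and near $\PP E_{\lambda_{s+1}}$ for $t>p\tau$. So $\nu$ gives mass $p$ to the first space and $1-p$ to the second.

By (b), the lists of exponents on these two spaces agree with $\chi(\sigma)$ except in position $s$, where they have $\lambda_{s+1}$ and $\lambda_s$ respectively. Finally
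$$\chi_s(\nu)=p\lambda_{s+1}+(1-p)\lambda_s=\lambda_s+\lambda_{s+1}.\qedhere$$
\end{proof}

When $\lambda_{s-1}<\lambda_s$, we write $E^{ss}$ for the strong stable space of dimension $s-1$, and $W^{ss}(\sigma)$ for its manifold.

\begin{lemm}\label{l.linear}
Assume $\lambda_{s-1}<\lambda_s$. Let $L=\RR(u+w)$, with $u\in E^{ss}$ and $w\in E^u$ both non-zero. There is no dominated splitting of index $s-1$ over the orbit of $L$.
\end{lemm}

\begin{proof}
Suppose that $E\oplus F$ is one. Call a subspace of $\cN_L$ \emph{slow} if $\|\psi^tv\|/\|\psi^tv'\|\to0$ as $t\to+\infty$, for all $v$ in it and all $v'$ outside it. Two slow subspaces of equal dimension coincide, and $E_L$ is slow by domination.

The space $(E^{ss}+L)/L$ is slow too. Indeed, take $\lambda_{s-1}<\kappa<\lambda_s$. Vectors of $E^{ss}$ grow as $o(e^{\kappa t})$. For $v\notin E^{ss}+L$, on the other hand,
$$\|\psi^t(v+L)\|\ge\dist(e^{tA}v,E^{ss}+e^{tA}L)\ge c\,e^{\kappa t}\dist(v,E^{ss}+L)$$
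for some $c>0$, since the exponents of $A$ on $T_\sigma M/E^{ss}$ exceed $\kappa$. Hence $E_L=(E^{ss}+L)/L$. The same argument in negative time gives $F_L=(E^u+L)/L$, both spaces having dimension $d-s$. But then $E_L\cap F_L$ contains the non-zero vector $u+L=-w+L$.
\end{proof}

\subsection{Loops: the singularities are Lorenz-like}

\begin{prop}\label{p.lorenz}
Let $\sigma$ be a singularity of a star flow $X$, in a class $C\neq\{\sigma\}$. Then $\lambda_s+\lambda_{s+1}\ne0$. If this sum is positive, then $\lambda_{s-1}<\lambda_s$ and $W^{ss}(\sigma)\cap C=\{\sigma\}$. If it is negative, the same conclusions hold for $-X$.
\end{prop}

\begin{proof}
By Lemma~\ref{l.connect}, fields arbitrarily close to $X$ have a loop at $\sigma$. The loop can be taken in any strong stable manifold meeting $C\setminus\{\sigma\}$. As eigenvalues vary continuously, it suffices to prove the following.

\begin{clai*}
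Let $Y\in\cU$ have a loop at a saddle $\sigma$. Then $|\lambda_s+\lambda_{s+1}|\ge\eta$. If the sum is positive, then $\lambda_s-\lambda_{s-1}\ge2\eta$ and the loop is not in $W^{ss}(\sigma)$.
\end{clai*}

By Remark~\ref{r.linear} we may assume $Y$ linear near $\sigma$. Choose points $b\in E^u$ and $a\in E^s$ of the loop, close to $\sigma$. For $(a',b')$ in a small ball around $(a,b)$ in $E^s\times E^u$, and for $\tau\ge\tau_0$ large, join the end of the passage to its beginning by Lemma~\ref{l.mend}, perturbing away from the linear neighborhood. We obtain a continuous family of fields in $\cU$, with periodic orbits $\gamma(a',b',\tau)$ made of the passage and an arc of fixed duration. These orbits are hyperbolic and the parameter set is connected. So they all have the same index $i$.

For fixed $(a',b')$ and $\tau\to\infty$, the fields converge in $\cU$ to a field equal to $Y$ near $\sigma$, so Lemma~\ref{l.limit} applies. We use it twice.

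First take $(a',b')$ leading. The limit measure $\nu$ satisfies $\chi(\nu)=\chi(\sigma)$ by Lemma~\ref{l.passage}. Hence $|\lambda_s+\lambda_{s+1}|\ge\eta$. Assume that the sum is positive, so that $i=s-1$. The support of $\nu$ is then dominated of index $s-1$. It carries an ergodic measure on $\PP E_{\lambda_{s+1}}$, for which $\chi_{s-1}=\lambda_{s-1}$ and $\chi_s=\lambda_s$. So \eqref{e.dom} gives $\lambda_s-\lambda_{s-1}\ge2\eta$.

Now suppose that the loop is in $W^{ss}(\sigma)$, that is, $a\in E^{ss}$, and take $(a',b')=(a,b)$. For large $\tau$ there is a time $t$ with $\|u(t)\|=\|w(t)\|$, and both $t$ and $\tau-t$ tend to infinity with $\tau$. The corresponding points tend to $\sigma$, and their lifts accumulate on a line $L$ as in Lemma~\ref{l.linear}. Since $i=s-1$, Lemma~\ref{l.limit} gives a dominated splitting of index $s-1$ over the orbit of $L$. This is a contradiction.
\end{proof}

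\subsection{Cycles: all critical elements have the same index}

\begin{proof}[Proof of Theorem~\ref{t.generic}]
We first recall why chain relations are generically persistent. Let $V$ be a finite union of members of a countable basis of $M$. The fields whose maximal invariant set in $\overline V$ is one hyperbolic critical element, contained in $V$, form an open set $\cO_V$. In $\cO_V\cap\cO_{V'}$, the fields for which the two elements lie in a common class form a relatively closed set, whose boundary is nowhere dense. Let $X$ be a star flow outside these countably many boundaries. Then any two critical elements $P\ne Q$ in the same class satisfy the hypothesis of Lemma~\ref{l.cycle}.

Suppose that their indices differ. By hyperbolicity and Proposition~\ref{p.lorenz}, $\chi(P)$ and $\chi(Q)$ have no zero entry. So $\chi_j(P)\chi_j(Q)<0$ for some $j$, and this persists near $X$. By Lemma~\ref{l.cycle} we pass to a field $Y\in\cU$ which also has a cycle between $P$ and $Q$. By Remark~\ref{r.linear} and Lemma~\ref{l.mend}, we may assume that $Y$ is linear near those of $P,Q$ which are singularities, and that the cycle enters and leaves them along leading pairs. Choose $\theta\in(0,1)$ with
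$$\theta\chi_j(P)+(1-\theta)\chi_j(Q)=0.$$

Let $a\in W^s_{loc}(P)$ and $b\in W^u_{loc}(P)$ be points of the cycle, outside $P$. There are orbit segments near $P$, with ends tending to $a$ and $b$, such that
\begin{itemize}
\item their durations satisfy $\tau_n\to\infty$ and $\tau_{n+1}/\tau_n\to1$;
\item every limit $\nu_P$ of their lifted time measures has $\chi(\nu_P)=\chi(P)$.
\end{itemize}
For a singularity this is Lemma~\ref{l.passage}. For a periodic orbit, take $a,b$ on a small transversal and use the passage formula, with integer time, in Hartman--Grobman coordinates for the return map. The resulting segments make $n$ turns, and their measures tend to $\mu_P$. There are similar segments near $Q$, with durations $\tau'_m$.

Let $n,m\to\infty$ with $\tau_n/(\tau_n+\tau'_m)\to\theta$. Join the two segments to each other by applying Lemma~\ref{l.mend} on each connection. We get periodic orbits of fields tending to $Y$, whose lifted measures accumulate on some $\nu=\theta\nu_P+(1-\theta)\nu_Q$. As $\chi$ is affine, $\chi_j(\nu)=0$. This contradicts Lemma~\ref{l.limit}.
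\end{proof}

\section{The regular measures of a class}

The purpose of this section is to reduce regular measures to periodic orbits of the same class. No genericity is assumed.

\begin{prop}\label{p.measure}
Let $C$ be a class of a star flow $X$, and let $\mu$ be an ergodic probability on $C$, not carried by a singularity. Then $C$ contains a periodic orbit, of some index $j$, such that $\chi_j(\hat\mu)<0<\chi_{j+1}(\hat\mu)$.
\end{prop}

\begin{proof}
If periodic measures of fields tending to $X$ converge to $\mu$, their lifts converge to $\hat\mu$, because $\mu$ gives no mass to the singularities. So Theorem~\ref{t.ecl} and Lemma~\ref{l.limit} give an integer $j$ with $\chi_j(\hat\mu)<0<\chi_{j+1}(\hat\mu)$, and a dominated splitting $E\oplus F$ of index $j$ over $\supp\hat\mu$. By Lemma~\ref{l.limit} again, it suffices to find periodic orbits \emph{inside $C$} whose measures tend to $\mu$.

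\medskip\noindent\emph{Rescaled charts.}
Identify the normal space $\cN_x$ at a regular point with $X(x)^\perp$. Choose $\tau$ large such that $f=\phi^\tau$ is ergodic for $\mu$; only countably many values are excluded \cite{PS}. On the regular part of $\supp\mu$ put
$$\Psi_x=\frac{\|X(x)\|}{\|X(fx)\|}\,\psi^\tau|_{\cN_x},\qquad
\alpha(x)=4\|\Psi_x|_E\|,\qquad\beta(x)=\tfrac14\,m(\Psi_x|_F).$$
If $E=0$ take $\alpha=\min(\beta,\frac12)$ instead, and if $F=0$ take $\beta=\max(\alpha,2)$. Both functions are bounded away from $0$ and $\infty$. For $\tau$ large, domination, (a) and (c) give
$$\alpha\le\beta,\qquad\int\log\alpha\,d\mu<0<\int\log\beta\,d\mu.$$
Let $c_x(v)=\exp_x(\|X(x)\|v)$ for $v\in\cN_x$.

\begin{clai*}
On a ball of $\cN_x$ whose radius is independent of $x$, there is a $C^1$ map $\Pi_x$ with values in $\cN_{fx}$ such that $c_{fx}(\Pi_xv)=\phi^{\tau+\theta}(c_xv)$, where $\theta=O(\|v\|)$. It fixes $0$, and $D\Pi_x(v)\to\Psi_x$ as $v\to0$. These estimates are uniform in $x$.
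\end{clai*}

To see this, consider $\Theta(v,\theta)=\|X(fx)\|^{-1}\exp_{fx}^{-1}\phi^{\tau+\theta}(c_xv)$. The ratio $\|X(x)\|/\|X(fx)\|$ is bounded and $D\phi^t$ is uniformly continuous, so $\partial_v\Theta$ is continuous at $(0,0)$ uniformly in $x$. The point $\phi^{\tau+\theta}(c_xv)$ is at distance $O((\|v\|+|\theta|)\|X(fx)\|)$ from $fx$, and $X$ is Lipschitz. Hence
$$\partial_\theta\Theta=X(fx)/\|X(fx)\|+O(\|v\|+|\theta|).$$
The implicit function theorem now solves $\Theta\perp X(fx)$ for $\theta$, with uniform bounds. This proves the claim.

\medskip\noindent\emph{Weighted pseudo-orbits.}
By Birkhoff's theorem, the products
$$\alpha_n(x)=\prod_{k=0}^{n-1}\alpha(f^kx),\qquad\beta_n(x)=\prod_{k=1}^{n}\beta(f^{-k}x)^{-1}$$
tend to $0$ almost everywhere. By Egorov's theorem they do so uniformly on a compact set $\Omega$ of regular points of $\supp\mu$, with $\mu(\Omega)>0$. Fix a point $x\in\Omega$ which is generic for $\mu$ and has returns $f^Nx\in\Omega$ tending to $x$. Below, $N$ is a large one of these return times.

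For $\ell\ge1$, let $(x_k)_{k\in\ZZ}$ consist of the negative orbit $\dots,f^{-2}x,f^{-1}x$, then $2\ell$ copies of the block $x,fx,\dots,f^{N-1}x$, then the positive orbit $x,fx,\dots$. Index it so that the $(\ell+1)$-th block starts at $k=0$. For $\ell=\infty$, repeat the block periodically. Give $x_k$ the weight $w_k$ equal to
\begin{itemize}
\item $\beta_n(x)$ at the point $f^{-n}x$ of the initial part;
\item $\max\{\alpha_n(x),\beta_{N-n}(f^Nx)\}$ at the point $f^nx$ of a block;
\item $\alpha_n(x)$ at the point $f^nx$ of the final part.
\end{itemize}
For $N$ large the middle formula gives $1$ at both $n=0$ and $n=N$, so the pieces fit together. The two sequences in that formula have successive ratios $\alpha(f^nx)$ and $\beta(f^nx)$. Therefore
\begin{equation}\label{e.weights}
\alpha(x_k)\le w_{k+1}/w_k\le\beta(x_k)\qquad\text{for all }k.
\end{equation}
The weights are bounded independently of $N$ and $\ell$. For finite $\ell$ they tend to $0$ as $k\to\pm\infty$.

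\medskip\noindent\emph{Shadowing.}
Use the norm $|v|=\max(\|v_E\|,\|v_F\|)$, which is uniformly equivalent to the Riemannian one. Put $g_k(v)=w_{k+1}^{-1}\Pi_{x_k}(w_kv)$. At the end of a block, where $w_{k+1}=1$, compose this map with the local holonomy of the flow from the chart $c_{f^Nx}$ to the chart $c_x$. Since $f^Nx$ tends to the regular point $x$, this holonomy is, on a fixed ball, as $C^1$-close as we wish to a linear isometry for $|\cdot|$ preserving $E$ and $F$.

Fix a small $\eps>0$, and then $N$ large. By \eqref{e.weights} and the claim, on the ball $|v|\le\eps$ we have $g_k=D_k+r_k$, where $D_k$ is linear, preserves the splitting, and
$$\|D_k|_E\|\le\tfrac14,\qquad\|D_k^{-1}|_F\|\le\tfrac14,\qquad
\operatorname{Lip}(r_k)\le\tfrac14,\qquad|r_k(0)|\le\tfrac\eps4 .$$
On the space of sequences with $\sup_k|v_k|\le\eps$, consider the map $(v_k)\mapsto(v'_k)$ given by
$$(v'_{k+1})_E=\big(D_kv_k+r_k(v_k)\big)_E,\qquad
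(v'_k)_F=D_k^{-1}\big(v_{k+1}-r_k(v_k)\big)_F .$$
It preserves this space and is a $\frac12$-contraction. So the equations $v_{k+1}=g_k(v_k)$ have exactly one solution there. The points $y_k=c_{x_k}(w_kv_k)$ lie on one orbit of $X$, at time intervals $\tau+O(\eps)$.

For finite $\ell$, the weights tend to $0$, so this orbit is asymptotic to $\supp\mu\subset C$ in both time directions. It therefore lies in $C$. For $\ell=\infty$, uniqueness makes the solution $N$-periodic, and we get a periodic orbit $\gamma$. Uniqueness also shows that the solutions for finite $\ell$ converge termwise to this one. As $C$ is closed, $\gamma\subset C$.

Finally, $\gamma$ follows the segment $\phi^{[0,N\tau]}(x)$ within $O(\eps)$, with a relative error $O(\eps)$ in time. Since $x$ is generic, $\mu_\gamma\to\mu$ as $\eps\to0$ and $N\to\infty$.
\end{proof}

\section{From homogeneity to multisingular hyperbolicity: proof of Theorems~\ref{t.homogeneous} and~\ref{t.main}}

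\begin{proof}[Proof of Theorem~\ref{t.homogeneous}]
If the class $C$ is a single singularity, $B(X,C)$ is empty and there is nothing to prove. Otherwise, $C$ carries an ergodic measure, so it contains a critical element by Proposition~\ref{p.measure}. Let $i$ be the common index of its critical elements.

By Proposition~\ref{p.lorenz}, each singularity of $C$ has either $s=i$ and $\lambda_s+\lambda_{s+1}<0$, or $s=i+1$ and $\lambda_s+\lambda_{s+1}>0$. Let $S_E$ and $S_F$ be the sets of singularities of the first and second kind, in agreement with \eqref{e.S}.

For $\sigma\in S_F$, write $T_\sigma M=E^{ss}\oplus G$, where $G$ has exponents $\lambda_s,\dots,\lambda_d$. Proposition~\ref{p.lorenz} says that $E^{ss}$ is escaping, so $E^c_{\sigma,C}\subset G$. Over $\PP G$, the splitting
$$E_L=(E^{ss}+L)/L,\qquad F_L=G/L$$
is dominated of index $i$, because $\lambda_{s-1}<\lambda_s$. Reversing time gives a dominated splitting of index $i$ over the center spaces of $S_E$.

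\begin{clai*}
Every invariant probability $\nu$ on $B(X,C)$ satisfies
\begin{equation}\label{e.key}
\chi_i(\nu)+\int\log h^1_E\,d\nu\ <\ 0\ <\ \chi_{i+1}(\nu)+\int\log h^1_F\,d\nu .
\end{equation}
\end{clai*}

By ergodic decomposition we may assume $\nu$ ergodic. If it is the lift of a regular measure, both integrals vanish by (c), and \eqref{e.key} follows from Proposition~\ref{p.measure} and homogeneity. Suppose that it lies over $\sigma\in S_F$, hence in $\PP G$. Then $h_E=1$ and $\chi_i(\nu)=\lambda_{s-1}<0$. By (b), the right side of \eqref{e.key} is the sum of two entries of $(\lambda_s,\dots,\lambda_d)$ in different positions. It is therefore at least $\lambda_s+\lambda_{s+1}>0$. The case $\sigma\in S_E$ is symmetric, and the claim is proved.

Now let $x\in C$ be regular. By Theorem~\ref{t.bc}, it lies on periodic orbits $\gamma_n$ of fields $Y_n\to X$. We have $\limsup\gamma_n\subset C$, so $\limsup\hat\gamma_n\subset B(X,C)$ by Lemma~\ref{l.usc}. Pass to a subsequence along which the index of $\gamma_n$ is constant and $\hat\mu_{\gamma_n}$ converges to some $\nu$. The two integrals in \eqref{e.key} vanish for $(Y_n,\hat\mu_{\gamma_n})$ by (c), hence for $(X,\nu)$ by continuity. So $\chi(\nu)$ has exactly $i$ negative entries. By Lemma~\ref{l.limit}, the $\gamma_n$ have index $i$, and the lifted orbit of $x$ has a dominated splitting of index $i$ with the constants $\eta,T$, which do not depend on $x$.

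Together with the splittings over the finitely many center spaces, this gives a dominated splitting $E\oplus F$ of index $i$ over the compact set $B(X,C)$. For an ergodic $\nu$, the left side of \eqref{e.key} is the largest exponent of $h_E\psi$ on $E$, and the right side is the smallest exponent of $h_F\psi$ on $F$. By (d), applied in both time directions, the first cocycle is uniformly contracting and the second is uniformly expanding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $X$ be multisingular hyperbolic, let $Y_n\to X$, and let $C_n$ be a class of $Y_n$. A subsequence of the $C_n$ converges, in the Hausdorff topology, to a subset of one class of $X$. By Proposition~\ref{p.robust}, these $C_n$ are eventually multisingular hyperbolic, and \eqref{e.S} is inherited when it holds for $X$. So multisingular hyperbolicity is an open property of vector fields, with or without \eqref{e.S}.

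On a periodic orbit, the cocycles $h_E$ and $h_F$ equal $1$ at the period. Hence all critical elements of a multisingular hyperbolic field are hyperbolic. By openness, such a field is a star flow.

Let $\cO$ be the set of fields satisfying item 1. We have just seen that it is an open set of star flows. By Theorems~\ref{t.homogeneous} and~\ref{t.generic}, it is dense among them.

It remains to prove item 2 for $X\in\cO$. Let $\cL$ be Conley's function, and let $C$ be a class, with value $c$. The maximal invariant set in $\cL^{-1}[c-\eps,c+\eps]$ decreases to $C$ as $\eps\to0$. By Proposition~\ref{p.robust}, there is an open interval $I_c$ around $c$ such that every compact invariant set in $\cL^{-1}(I_c)$ is multisingular hyperbolic. The set $\cL(\cR)$ is compact and nowhere dense. So it can be covered by finitely many disjoint closed intervals, each contained in some $I_c$ and with endpoints outside $\cL(\cR)$. Their preimages under $\cL$ are the required filtrating regions.
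\end{proof}

\end{document}
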